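\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Decomposing positive critical binomial ideals]{A short proof of
the primary decomposition of positive critical binomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive critical binomial ideal; primary decomposition;
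chip-firing.}

\begin{document}

\begin{abstract}
O'Carroll and Planas-Vilanova determined the primary components of a
positive critical binomial ideal in $n$ variables, and found that an
embedded component is present exactly when $n\geq 4$. We give a short
elementary proof of their full theorem. The isolated components are
read off, over any field, from the local factors of one Artinian
algebra. Their intersection is generated by binomials indexed by the
splittings of $\{1,\ldots,n\}$ into two parts, while the ideal itself
uses only the splittings in which one part is a singleton. This
accounts both for the threshold $n=4$ and for the explicit embedded
component.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an integer $n\geq 2$, and put
$A=k[x_1,\ldots,x_n]$ and $\fm=(x_1,\ldots,x_n)$. Choose positive
integers $a_{i,j}$, for $i\neq j$, and put
$a_{i,i}=\sum_{j\neq i}a_{i,j}$. The $n\times n$ matrix $L$ with
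diagonal entries $a_{i,i}$ and off-diagonal entries $-a_{i,j}$ is a
{\em positive critical binomial} (PCB) matrix. It acts on column
vectors by
\begin{equation}\label{laplace}
(Lz)_i=\sum_{j\neq i}a_{i,j}(z_i-z_j).
\end{equation}
Its {\em PCB ideal} is
\[
I=(f_1,\ldots,f_n),\qquad\text{where}\quad
f_j=x_j^{a_{j,j}}-\prod_{i\neq j}x_i^{a_{i,j}}.
\]
Write $d$ for the greatest common divisor of the minors of $L$ of
order $n-1$.

Our aim is a simpler proof of the main theorem of O'Carroll and
Planas-Vilanova \cite[Theorem~7.1]{op2}. That theorem says that $I$
has at most $d$ isolated components, together with one embedded
component if $n\geq 4$ and none if $n\leq 3$. When $k$ has enough
roots of unity, there are exactly $d$ isolated components, and they
are the ideals of explicit monomial curves with coefficients.
Theorem~\ref{main} below contains all of this, as well as the explicit
embedded component of \cite[Theorem~4.10$(b)$]{op2}.

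Let us recall the earlier approaches. The proof in \cite{op2} locates
the associated primes of $I$ by means of a grading and regular
sequences. It then passes to the Laurent polynomial ring, uses the
unmixedness of complete intersections there, and reaches arbitrary
fields by descent from the algebraic closure. Unmixedness for $n=3$ is
imported from the determinantal theory of \cite{op1}. The later, more
general treatment of O'Carroll, Planas-Vilanova and Villarreal
\cite[Theorem~3.2, Proposition~5.7 and Section~6]{opv} starts from the
Eisenbud--Sturmfels decomposition of lattice ideals over an
algebraically closed field \cite{es}, and again descends to $k$.

The proof given here needs none of these tools. We work with the
lattice ideal $H$ of $L$ and make two observations. First, $H$ is the
kernel of a map from $A$ to an algebra of dimension $d$ over $k(t)$.
Splitting that algebra into local factors decomposes $H$ over every
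field at once. Second, $H$ is generated by one binomial for each
splitting of $\{1,\ldots,n\}$ into two non-empty parts, and the $f_j$
correspond to the splittings with a singleton part. For $n\leq 3$
there are no other splittings.

Several ingredients are borrowed. The description of a lattice ideal
as the kernel of a map to a group algebra is standard
\cite[Chapter~7]{mis}. The binomials attached to splittings go back to
Cori, Rossin and Salvy \cite{crs}. That they generate $H$ was shown by
Gr\"obner methods in \cite[Theorem~2]{mas} for symmetric $L$, and it
is part of the main result of \cite{op3} in general. We prove it
instead by the level-set argument familiar in chip-firing; see
\cite[Lemma~1.3]{dg} for undirected graphs. Firing vertices one at a
time, as in Proposition~\ref{compare}$(c)$, is the idea behind Dhar's
burning test \cite{dhar}. From \cite{op2} we take the monomial
substitution given by the Smith Normal Form, the exponent $b$ of the
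embedded component, and the device of setting variables to zero in
Proposition~\ref{compare}$(b)$. The contribution of this note is to
combine these ideas into a direct proof.

Section~\ref{vector} checks the facts about $L$ that are needed to
state the theorem. Section~\ref{artinian} decomposes $H$, and
Section~\ref{firing} compares $H$ with $I$. The theorem and an example
are in Section~\ref{mt}.

Apart from basic algebra, we quote only three textbook results.
\begin{itemize}
\item[(T1)] A square integer matrix $M$ of rank $r$ has a {\em normal
decomposition} $PMQ=\diag(d_1,\ldots,d_r,0,\ldots,0)$, with $P,Q$
invertible over $\bz$ and positive {\em invariant factors}
$d_1\mid\cdots\mid d_r$. Their product is the greatest common divisor
of the minors of order $r$ \cite[Theorems~3.8 and~3.9]{jacobson}.
\item[(T2)] An Artinian ring is a finite product of local Artinian
rings, and in each of these every non-unit is nilpotent
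\cite[Chapter~8]{am}.
\item[(T3)] A prime $\fp$ of $A$ has height $n-\trdeg_k(A/\fp)$
\cite[Chapter~13]{eisenbud}.
\end{itemize}

As for notation, $\bn$ and $\bn_0$ are the positive and the
non-negative integers, $x^u=x_1^{u_1}\cdots x_n^{u_n}$, and vectors
are compared coordinatewise. The {\em lattice ideal} $H$ is the
$k$-linear span of the binomials
\[
x^u-x^v\qquad\text{with } u,v\in\bn_0^n \text{ and } u-v\in L\bz^n.
\]
It is an ideal because this set of binomials is stable under
multiplication by monomials.

\section{The integer vector associated to $L$}\label{vector}

\begin{lemma}\label{matrix}
The matrix $L$ has rank $n-1$, and all rows of $\adj(L)$ are equal to
one vector $m\in\bn^n$. The invariant factors of $L$ satisfy
$d_1\cdots d_{n-1}=d=\gcd(m)$. There is a normal decomposition
$PLQ=D$ in which the last row of $P$ is $\nu:=m/d$.
\end{lemma}

\begin{proof}
Let $L_i$ be $L$ with its $i$-th row and column deleted. Suppose that
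$(L_i+\tau\,\mathrm{Id})z=0$ for a real $\tau\geq 0$ and a real vector
$z=(z_l)_{l\neq i}\neq 0$. After a change of sign, the largest entry
$z_j$ of $z$ is positive. Putting $z_i=0$ and using \eqref{laplace},
we get the contradiction
\[
0=\tau z_j+\sum_{l\neq j}a_{j,l}(z_j-z_l)\geq a_{j,i}z_j>0.
\]
So the monic polynomial $\det(L_i+\tau\,\mathrm{Id})$ has no root
$\tau\geq 0$, and $\det(L_i)>0$.

Since $L$ kills the constant vectors, it has rank $n-1$ and kills no
other vectors. As $L\adj(L)=0$, each column of $\adj(L)$ is constant.
Thus every row equals $m=(\det(L_1),\ldots,\det(L_n))$, and the
formulas for $d$ follow from its definition and (T1).

In any normal decomposition, the last row of $PL=DQ^{-1}$ is zero.
Also $\nu L=0$, because $\adj(L)L=0$. Hence $\nu$ and the last row of
$P$ are primitive integer vectors in the one-dimensional left kernel
of $L$, and they agree up to sign. Negating the last row of $P$ does
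not change $D$.
\end{proof}

From now on, $PLQ=D$ is any normal decomposition in which
$P=(p_{i,j})$ has last row $\nu$.

\section{Decomposing $H$ by means of an Artinian algebra}
\label{artinian}

Let $K=k(t)$ be the field of rational functions in one variable, and
set
\[
E=K[y_1,\ldots,y_{n-1}]/(y_1^{d_1}-1,\ldots,y_{n-1}^{d_{n-1}}-1).
\]
Then $\dim_KE=d$, so by (T2) we have $E=E_1\times\cdots\times E_s$,
with each $E_r$ local Artinian and $1\leq s\leq d$. The classes of the
$y_j$ are units of $E$, and we define a $k$-algebra map
\[
\Phi:A\to E,\qquad
\Phi(x_i)=y_1^{p_{1,i}}\cdots y_{n-1}^{p_{n-1,i}}\,t^{\nu_i}.
\]
Let $\fq_r$ be the kernel of the composite $A\to E\to E_r$.

\begin{proposition}\label{hull}
Over any field $k$:
\begin{itemize}
\item[$(a)$] $H=\ker(\Phi)=\fq_1\cap\cdots\cap\fq_s$, and monomials
are non-zero-divisors modulo $H$;
\item[$(b)$] the $\fq_r$ are primary, and their radicals $\fp_r$ are
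distinct primes of height $n-1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $c\in\bz^n$, let $[c]$ be the unit
$y_1^{c_1}\cdots y_{n-1}^{c_{n-1}}t^{c_n}$ of $E$. We have $[c]=[c']$
exactly when $c-c'\in D\bz^n=PL\bz^n$, and the distinct elements $[c]$
are linearly independent over $k$. Since $\Phi(x^u)=[Pu]$, a
polynomial $\sum_u\gamma_ux^u$ lies in $\ker(\Phi)$ if and only if the
$\gamma_u$ sum to zero on each coset of $L\bz^n$, that is, if and only
if it lies in $H$. As $\Phi$ sends monomials to units, $(a)$ follows.

Every element of $E_r$ is a unit or nilpotent. Hence $\fq_r$ is
primary with radical $\fp_r=\Phi^{-1}(\fn_r)$, where $\fn_r$ is the
maximal ideal of $E$ corresponding to $E_r$. The domain $A/\fp_r$
embeds in $E/\fn_r$, a finite extension of $k(t)$, and $x_1^d$ is sent
to the transcendental element $t^{m_1}$. Thus $\trdeg_k(A/\fp_r)=1$,
and $\fp_r$ has height $n-1$ by (T3).

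Finally, every $e\in E$ has a unit multiple in $\Phi(A)$. Indeed,
after clearing denominators in $k[t]$, $e$ is a $k$-linear combination
of elements $[c]$, and each $c$ equals $Pu$ for some $u\in\bz^n$.
Multiplying by a high power of $\Phi(x_1\cdots x_n)$ makes all these
$u$ non-negative. For $r\neq r'$, apply this to some
$e\in\fn_r\setminus\fn_{r'}$ to obtain an element of
$\fp_r\setminus\fp_{r'}$.
\end{proof}

\section{On the difference between $I$ and $H$}\label{firing}

Let $C$ be a non-empty proper subset of $\{1,\ldots,n\}$, with
complement $\overline{C}$ and indicator vector $e_C$. Define
$w(C)\in\bn_0^n$ and a binomial $f_C\in\fm$ by
\[
w(C)_i=\begin{cases}\sum_{j\notin C}a_{i,j}&\text{if }i\in C,\\
0&\text{if }i\notin C,\end{cases}
\qquad\qquad f_C=x^{w(C)}-x^{w(\overline{C})}.
\]
Then $f_{\{j\}}=f_j$ and $f_{\overline{C}}=-f_C$. By \eqref{laplace},
$Le_C=w(C)-w(\overline{C})$. So every $f_C$ lies in $H$, and in
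particular $I\subseteq H$. Moreover, if $u\geq w(C)$, then
$u-Le_C\geq 0$ and
\begin{equation}\label{fire}
x^u-x^{u-Le_C}=x^{u-w(C)}f_C.
\end{equation}
The passage from $u$ to $u-Le_C$ is called {\em firing} $C$.

\begin{lemma}\label{cuts}
The binomials $f_C$ generate $H$.
\end{lemma}

\begin{proof}
Let $u,v\in\bn_0^n$ and $u-v=Lz$, with $z\in\bz^n$. We show that
$x^u-x^v$ lies in the ideal of the $f_C$, by induction on
$\max_iz_i-\min_iz_i$. If $z$ is constant, then $u=v$. Otherwise let
$C$ be the set of indices at which $z$ is largest. For $i\in C$,
\[
u_i\geq u_i-v_i=\sum_{j\neq i}a_{i,j}(z_i-z_j)\geq
\sum_{j\notin C}a_{i,j}.
\]
Thus $u\geq w(C)$, and by \eqref{fire} we may replace $u$ by $u-Le_C$.
This replaces $z$ by $z-e_C$, which has a smaller maximum and the same
minimum.
\end{proof}

Define $b\in\bn_0^n$ by $b_i=\sum_{j<i}a_{i,j}$ for $i<n$, and
$b_n=0$. This is the vector called $b(n)$ in \cite{op2}. Put
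$\fQ=I+(x^b)$.

\begin{proposition}\label{compare}
The ideals $I\subseteq H$ are related as follows.
\begin{itemize}
\item[$(a)$] If $n\leq 3$, then $I=H$.
\item[$(b)$] If $n\geq 4$, then $I\neq H$.
\item[$(c)$] $x^bH\subseteq(f_1,\ldots,f_{n-1})$.
\item[$(d)$] If $n\geq 4$, then $I=H\cap\fQ$ and $\fQ$ is
$\fm$-primary.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ If $n\leq 3$, one of $C$ and $\overline{C}$ is a singleton, so
each $f_C$ is some $\pm f_j$. Apply Lemma~\ref{cuts}.

$(b)$ Set $x_3=\cdots=x_n=0$. As $n\geq 4$, this sends
$f_3,\ldots,f_n$ to zero and $I$ onto the ideal
$(x_1^{a_{1,1}},x_2^{a_{2,2}})$ of $k[x_1,x_2]$. It sends
$f_{\{1,2\}}$ to $x_1^{a_{1,1}-a_{1,2}}x_2^{a_{2,2}-a_{2,1}}$, which
is not in that ideal. So $f_{\{1,2\}}\in H\setminus I$.

$(c)$ By Lemma~\ref{cuts}, and since $f_{\overline{C}}=-f_C$, it is
enough to treat $x^bf_C$ with $n\notin C$. Starting from $b+w(C)$,
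fire the singletons $\{i\}$, $i\in C$, in decreasing order of $i$.
When the turn of $i$ comes, the $i$-th coordinate is
\[
\sum_{j<i}a_{i,j}+\sum_{j\notin C}a_{i,j}+
\sum_{j\in C,\;j>i}a_{i,j}.
\]
Every $j\neq i$ occurs in one of these sums at least, so the total is
at least $a_{i,i}$ and \eqref{fire} applies. We end at
$b+w(C)-Le_C=b+w(\overline{C})$. Hence $x^bf_C\in(f_i\mid i\in C)$.

$(d)$ Clearly $I\subseteq H\cap\fQ$. Conversely, let $g+hx^b\in H$,
with $g\in I$ and $h\in A$. Then $hx^b\in H$, so $h\in H$ by
Proposition~\ref{hull}$(a)$, and $hx^b\in I$ by $(c)$. Thus
$I=H\cap\fQ$.

Since $b_2=a_{2,1}>0$, we have $\fQ\subseteq\fm$. A prime containing
$\fQ$ contains $x^b$, and hence some $x_i$. It then contains every
other $x_j$, because $f_j\equiv x_j^{a_{j,j}}$ modulo $x_i$. So the
radical of $\fQ$ is the maximal ideal $\fm$, and $\fQ$ is
$\fm$-primary.
\end{proof}

\section{Main Theorem}\label{mt}

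\begin{theorem}[O'Carroll and Planas-Vilanova]\label{main}
Let $I$ be the PCB ideal of $L$. Take $d$, $\nu$ and the invariant
factors $d_1,\ldots,d_{n-1}$ as in Lemma~\ref{matrix}, and any normal
decomposition $PLQ=D$ in which $P$ has last row $\nu$.
\begin{itemize}
\item[$(a)$] Assume that $k$ contains the $d_{n-1}$-th roots of unity
and that its characteristic is zero or does not divide $d_{n-1}$. Let
$\Lambda$ be the set of $\lambda\in k^{n-1}$ with $\lambda_j^{d_j}=1$
for all $j$. For $\lambda\in\Lambda$, let $\fa_\lambda$ be the kernel
of
\[
\varphi_\lambda:A\to k[t],\qquad \varphi_\lambda(x_i)=
\lambda_1^{p_{1,i}}\cdots\lambda_{n-1}^{p_{n-1,i}}\,t^{\nu_i}.
\]
Then $I$ has the minimal primary decomposition
\[
I=\bigcap_{\lambda\in\Lambda}\fa_\lambda\quad\text{if }n\leq 3,\qquad
I=\bigcap_{\lambda\in\Lambda}\fa_\lambda\cap\fQ\quad\text{if }n\geq 4.
\]
In the first case $I$ is radical, with exactly $d$ components. In the
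second it has exactly $d+1$ components, and $\fQ=I+(x^b)$ is
$\fm$-primary and irredundant.
\item[$(b)$] Let $k$ be any field. For $n\leq 3$, the ideal $I$ is
unmixed, with at most $d$ primary components. For $n\geq 4$, it is not
unmixed and has at most $d+1$ primary components, of which exactly one
is embedded.
\end{itemize}
\end{theorem}

\begin{proof}
Over any field, Propositions~\ref{hull} and \ref{compare} give the
primary decomposition
\begin{equation}\label{decomposition}
I=\fq_1\cap\cdots\cap\fq_s\quad\text{if }n\leq 3,\qquad
I=\fq_1\cap\cdots\cap\fq_s\cap\fQ\quad\text{if }n\geq 4.
\end{equation}
Its radicals are the distinct primes $\fp_r$ of height $n-1$ and, if
$n\geq 4$, the prime $\fm$ of height $n$. No $\fp_r$ contains another
of these primes, so each $\fq_r$ is isolated and cannot be omitted. If
$n\geq 4$, then $\fQ$ cannot be omitted, because $I\neq H$. It is
embedded, because $\fm$ contains $H$ and hence some $\fp_r$. Thus
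\eqref{decomposition} is minimal, and $(b)$ follows from $s\leq d$.

Under the hypotheses of $(a)$, each $y_j^{d_j}-1$ splits over $k$ into
distinct linear factors, since $d_j\mid d_{n-1}$. By the Chinese
Remainder Theorem, evaluation at the points of $\Lambda$ is an
isomorphism $E\cong\prod_{\lambda\in\Lambda}K$. So $s=d$, and the
component of $\Phi$ indexed by $\lambda$ is $\varphi_\lambda$ followed
by the inclusion $k[t]\subset K$. The $\fq_r$ in \eqref{decomposition}
are therefore the prime ideals $\fa_\lambda$, which proves $(a)$.
\end{proof}

\begin{remark}
The proof gives the exact number of isolated components over every
field: it is the number $s$ of maximal ideals of $E$. Their
intersection is $H$, and Propositions~\ref{hull}$(a)$ and
\ref{compare}$(c)$ show that $H=I:x^b=(f_1,\ldots,f_{n-1}):x^b$. This
recovers \cite[Proposition~4.4]{op2}.
\end{remark}

\begin{example}
Take $n=4$ and $a_{i,j}=1$ for all $i\neq j$, the case worked out in
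\cite[Section~7]{op2}. There are three splittings into two pairs, so
\[
H=I+(x_1^2x_2^2-x_3^2x_4^2,\;x_1^2x_3^2-x_2^2x_4^2,\;
x_2^2x_3^2-x_1^2x_4^2).
\]
Here $x^b=x_2x_3^2$. For $C=\{1,2\}$, firing $\{2\}$ and then $\{1\}$
gives
\[
x_2x_3^2\,(x_1^2x_2^2-x_3^2x_4^2)=x_1^2x_3^2\,f_2+x_3^3x_4\,f_1.
\]
The invariant factors are $1,4,4$, so
$E=K[y_2,y_3]/(y_2^4-1,y_3^4-1)$. This algebra is $K^{16}$ for
$k=\mathbb{C}$, it is $K^4\times K(\sqrt{-1})^6$ for $k=\mathbb{R}$,
and it is local in characteristic $2$. Counting $\fQ=I+(x_2x_3^2)$,
the ideal $I$ has $17$, $11$ and $2$ primary components, respectively.
\end{example}

\end{document}
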